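\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp Caccioppoli inequalities for quasiminimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract.}
Let $1<p<\infty$, let $Q>1$, and let $u$ range over the positive
$Q$-quasisuperharmonic functions of the $p$-energy in $\R^n$ or in a metric
measure space. We find all exponents $\gamma$ for which the Caccioppoli
inequality with weight $u^{\gamma-p}$ holds, and the best constant for each of
them. The exponent zero is among them, which settles the problem of the
logarithmic Caccioppoli inequality for quasisuperminimizers. Quasisubminimizers
are treated as well. As applications we obtain the endpoint weak Harnack
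inequality and optimal integrability and H\"older exponents.}

\section{Introduction}

This paper is concerned with functions $u$ on an open set $\Omega$ which satisfy
\begin{equation}\label{qmin}
\int_{\varphi\ne0}|\nabla u|^p\,d\mu\le Q\int_{\varphi\ne0}|\nabla(u+\varphi)|^p\,d\mu
\end{equation}
for all compactly supported $\varphi\ge0$ ($Q$-quasisuperminimizers), for all
compactly supported $\varphi\le0$ ($Q$-quasisubminimizers), or without a sign
restriction (the $Q$-quasiminimizers of Giaquinta and Giusti \cite{GG}).

Our aim is to decide for which real $\gamma$ a positive function of this kind
obeys the Caccioppoli inequality
\begin{equation}\label{cacc}
\int_\Omega \eta^p u^{\gamma-p}|\nabla u|^p\,d\mu
\le C^p\int_\Omega u^\gamma|\nabla\eta|^p\,d\mu
\end{equation}
with an arbitrary cut-off function $\eta$. If $Q=1$, the Euler equation gives
\eqref{cacc} for supersolutions when $\gamma<p-1$ and for subsolutions when
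$\gamma>p-1$. If $Q>1$, no equation is available. A.~Bj\"orn and Marola
\cite{BM} proved \eqref{cacc} for quasisuperminimizers when $\gamma<0$ and for
quasisubminimizers when $\gamma\ge p$. They left open the logarithmic case
$\gamma=0$, on which Moser's proof of the Harnack inequality rests. Bj\"orn,
Bj\"orn and Marola \cite{BBM} then showed that the classical ranges of exponents
in \eqref{cacc} and in the weak Harnack inequality are too large for $Q>1$, and
that $\log u$ has bounded mean oscillation. To our knowledge, the literature
contains no proof of \eqref{cacc} for quasisuperminimizers with any $\gamma\ge0$.

The answer is expressed through a root $\alpha$ of the equation
\begin{equation}\label{alpha}
\alpha^p=Q\,\bigl(1+p(\alpha-1)\bigr).
\end{equation}
We take the root $\alpha>1$ for quasisuperminimizers and the root
$\alpha\in(1-1/p,1)$ for quasisubminimizers, and put
$$
\gamma_0=\frac{p-1}{\alpha},\qquad \gamma_1=\frac1{1-\alpha}.
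$$
We prove that \eqref{cacc} holds for all positive $Q$-quasisuperminimizers if and
only if $\gamma<\gamma_0$, and for all positive $Q$-quasisubminimizers if and only
if $\gamma>\gamma_0$. Such $\gamma$ will be called \emph{admissible}. In both
cases the best constant is
\begin{equation}\label{const}
C_\gamma=\begin{cases}
\dfrac{p}{|\gamma-\gamma_0|}&\text{if }\gamma/\gamma_1\le1,\\[3mm]
\dfrac{p}{|\gamma-p|}\Bigl(Q\,\dfrac{\gamma-p}{\gamma}\Bigr)^{1/p}&\text{if }\gamma/\gamma_1>1.
\end{cases}
\end{equation}
In particular, positive $Q$-quasisuperminimizers satisfy the sharp inequality
\begin{equation}\label{log}
\int_\Omega\eta^p|\nabla\log u|^p\,d\mu
\le\Bigl(\frac{p\,\alpha}{p-1}\Bigr)^p\int_\Omega|\nabla\eta|^p\,d\mu .
\end{equation}

We also find a substitute for \eqref{cacc} at $\gamma=\gamma_0$. The example
which closes the paper applies it in $\R^n$ to obtain the optimal integrability of
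quasisuperharmonic functions and of their gradients for $p<n$, their optimal
exponential integrability for $p=n$, and their optimal H\"older exponent for $p>n$.

The number $\gamma_0$ has appeared before. Martio \cite{M} bounded
quasiminimizing potentials in $\R^n$ from below by a power $1/\delta$ of the
capacity. J.~Bj\"orn \cite{JB} identified his range as $\delta<\gamma_0$ and
excluded $\delta>\gamma_0$. That bound corresponds to the weak Harnack inequality
below the critical exponent, so in $\R^n$ our contribution to the latter
inequality is the endpoint.

We work in metric measure spaces, the setting of \cite{BM,BBM}. The examples
proving sharpness are Euclidean and exist in every dimension.

\section{Preliminaries}

The numbers $p\in(1,\infty)$ and $Q>1$ are fixed. Let $X$ be a complete metric
space with a doubling measure $\mu$ supporting a $p$-Poincar\'e inequality, and
let $\Omega\subset X$ be open. We write $|\nabla u|$ for the minimal $p$-weak
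upper gradient of a function $u$ in the Newtonian space $N^{1,p}_{\rm loc}(\Omega)$.
In $\R^n$ with Lebesgue measure these are the modulus of the gradient and the usual
Sobolev space. We use the following rules, valid almost everywhere
\cite[Chapter 2]{BB}: $|\nabla u|=|\nabla v|$ on $\{u=v\}$,
$$
|\nabla(uv)|\le|u||\nabla v|+|v||\nabla u|,\qquad
|\nabla F(u)|=|F'(u)||\nabla u|,
$$
where $F$ is continuous and piecewise $C^1$. In particular $|\nabla u|=0$ a.e.\ on
each level set of $u$. The functions $\varphi$ in \eqref{qmin} belong to
$N^{1,p}(X)$ and have compact support in $\Omega$. A cut-off function is a
nonnegative Lipschitz function with compact support in $\Omega$.

If $U$ is a $Q$-quasisuperminimizer, then so is $u=\min\{U,k\}$. Indeed, given
$\varphi\ge0$, test $U$ with $\psi=\min\{\varphi,(k-U)_+\}$. Then
$\{\psi\ne0\}=\{\varphi\ne0,\ U<k\}$, and $U+\psi=\min\{u+\varphi,k\}$ on this set.
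For a continuous $U$, possibly taking the value $+\infty$, the argument only
requires \eqref{qmin} in a neighborhood of $\{U\le k\}$. The same applies to
quasisubminimizers and $\max\{U,k\}$. We refer to this as the \emph{truncation rule}.

Let $S^+(\Omega)$ be the class of lower semicontinuous functions
$u:\Omega\to(0,\infty]$, finite a.e., such that every $u_k=\min\{u,k\}$ is a
$Q$-quasisuperminimizer. It contains the positive $Q$-quasisuperharmonic functions,
and hence a representative of each positive $Q$-quasisuperminimizer \cite{KM}.
For $u\in S^+(\Omega)$ we set $|\nabla u|=\lim_k|\nabla u_k|$.

Let $S^-(\Omega)$ be the class of nonnegative $Q$-quasisubminimizers. They are
locally bounded \cite{KS,BM}. For $u\in S^-(\Omega)$ we set $u_k=u+1/k$, and the
first integrand in \eqref{cacc} is taken to be zero where $u=0$.

In both cases $u_k$ is \emph{tame}, that is, bounded and bounded away from zero on
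compact subsets of $\Omega$.

The function
$$
K(a)=\frac{a^p}{1+p(a-1)}
$$
decreases from $\infty$ to $1$ on $(1-1/p,1]$ and increases from $1$ to $\infty$ on
$[1,\infty)$. So the two roots of \eqref{alpha} are well defined. The symbols
$\alpha,\gamma_0,\gamma_1$ always refer to the class under consideration:
$$
\gamma_1<0<\gamma_0<p-1\quad\text{for }S^+,\qquad
p-1<\gamma_0<p<\gamma_1\quad\text{for }S^-.
$$

The first lemma will replace the Euler equation. Integration with respect to a
level is a familiar device for quasiminimizers (cf.\ \cite{DT,T,BM}). Here it is
applied to multiplicative perturbations of $u$ whose level sets involve the
cut-off function.

\begin{lemma}\label{euler}
Let $u$ be a tame $Q$-quasisuperminimizer and $0<\lambda<1$, or a tame
$Q$-quasisubminimizer and $\lambda>1$. Let $\omega$ be positive, continuous and
piecewise $C^1$ on $(0,\infty)$, and let $\eta$ be a cut-off function. Then
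\begin{equation}\label{basic}
\frac{\lambda}{Q}\int_\Omega\bigl(\eta\,\omega(u)|\nabla u|\bigr)^p\,d\mu
\le\int_\Omega H^p\,d\mu,
\end{equation}
where
$$
H=\eta\,\bigl|\omega(u)+(1-\lambda)u\,\omega'(u)\bigr|\,|\nabla u|
+|1-\lambda|\,u\,\omega(u)|\nabla\eta| .
$$
\end{lemma}

\begin{proof}
Put $w=\eta\,\omega(u)$ and, for $t>0$,
$$
v_t=u\,\bigl(\max\{1,w/t\}\bigr)^{1-\lambda}.
$$
Since $u$ is tame, $\varphi=v_t-u$ belongs to $N^{1,p}(X)$ and is supported in the
support of $\eta$. It has the sign of $1-\lambda$, and $\{\varphi\ne0\}=\{w>t\}$.
On this set $\eta$ is bounded away from zero and
$$
v_t=t^{\lambda-1}\,\eta^{1-\lambda}\cdot u\,\omega(u)^{1-\lambda}.
$$
The product and chain rules give $|\nabla v_t|\le t^{\lambda-1}w^{-\lambda}H$
a.e.\ on $\{w>t\}$. Hence, by \eqref{qmin},
$$
\int_{w>t}|\nabla u|^p\,d\mu\le Q\,t^{p(\lambda-1)}\int_{w>t}w^{-p\lambda}H^p\,d\mu .
$$
Multiply by $p\,t^{p-1}$ and integrate over $t>0$. Since
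$$
\int_0^w p\,t^{p-1}dt=w^p,\qquad \int_0^w p\,t^{p\lambda-1}dt=\frac{w^{p\lambda}}{\lambda},
$$
Tonelli's theorem yields \eqref{basic}.
\end{proof}

Our extremal functions are compositions $\Phi\circ h$ with a $p$-harmonic $h$. For
$p=2$, Cialdea and Maz'ya \cite{CM} showed that the energy of such a composition
exceeds the least energy with the same boundary values at most by the constant in
the reverse Cauchy inequality for $\Phi'$. We need this principle for all $p$, but
only for special $h$. The case of the line is treated in \cite{MS} and that of
powers in \cite{BBp}. We include the short proof.

\begin{lemma}\label{comp}
Let $\Phi$ be locally Lipschitz and nondecreasing on $(0,\infty)$, and suppose that
\begin{equation}\label{rh}
\fint_s^t(\Phi')^p\,d\tau\le M\Bigl(\fint_s^t\Phi'\,d\tau\Bigr)^p,\qquad 0<s<t<\infty .
\end{equation}
Let $h$ be the function $x_1$ in $\R^n_+=\{x_1>0\}$, or $|x|^{(p-n)/(p-1)}$ in
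$\R^n\setminus\{0\}$ if $p\ne n$, or $\log(1/|x|)$ in $\{0<|x|<1\}$ if $p=n$. Then
$\Phi\circ h$ is an $M$-quasiminimizer. The function $\Phi(t)=t^a$, $a>1-1/p$,
satisfies \eqref{rh} with $M=K(a)$.
\end{lemma}

\begin{proof}
Let $\varphi\in W^{1,p}(0,\infty)$ have compact support, and let $(s,t)$ be a
component of $\{\varphi\ne0\}$. As $\int_s^t\varphi'\,d\tau=0$, condition \eqref{rh} and
Jensen's inequality give
$$
\int_s^t(\Phi')^p\,d\tau\le M\int_s^t|\Phi'+\varphi'|^p\,d\tau .
$$
Summing over the components, we get \eqref{qmin} on the half-line with constant $M$.
For $h=x_1$ we apply this on almost every line parallel to the $x_1$-axis and
integrate. For radial $h$ we do the same on almost every ray from the origin, with
$h$ as the variable. This is possible because $r^{n-1}|h'(r)|^{p-1}$ is constant, so
that $\int|\partial_rv|^pr^{n-1}dr$ is a fixed multiple of $\int|\partial_hv|^p\,dh$.

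Let $\Phi(t)=t^a$ and $\beta=1+p(a-1)$. Then \eqref{rh} with $M=K(a)$ reads
$(t^\beta-s^\beta)(t-s)^{p-1}\le(t^a-s^a)^p$. Since $a=\beta/p+1-1/p$, this is
H\"older's inequality for sums of two terms:
$$
(s^\beta)^{1/p}s^{1-1/p}+(t^\beta-s^\beta)^{1/p}(t-s)^{1-1/p}\le(t^\beta)^{1/p}t^{1-1/p}.
$$
\end{proof}

Two known estimates will be needed, for Theorem \ref{end} only. There is a
constant $L\ge4$, depending on $X$, such that they hold in every ball $B$ of radius
$r$ with $LB\subset\Omega$ and $Lr<\operatorname{diam}X$. We call such balls
\emph{interior}. The first is the Sobolev inequality \cite[Chapter 5]{BB}: for
some $\kappa>1$,
\begin{equation}\label{sob}
\Bigl(\fint_B|f|^{\kappa p}\,d\mu\Bigr)^{1/\kappa}\le c\,r^p\fint_B|\nabla f|^p\,d\mu
\end{equation}
for all $f\in N^{1,p}(X)$ with compact support in $B$. We fix any finite $\kappa>1$
with this property. The second is the weak Harnack inequality with a small exponent
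\cite{DT,KS,KM}: for some $s_0>0$ and all nonnegative $Q$-quasisuperminimizers $u$
in $\Omega$,
\begin{equation}\label{wh}
\Bigl(\fint_Bu^{s_0}\,d\mu\Bigr)^{1/s_0}\le c\,\essinf_Bu .
\end{equation}
Here and below $c$ depends only on $p$, $Q$, the space $X$ and the exponents involved.

\section{The main results}

\begin{theorem}\label{main}
Let $u\in S^+(\Omega)$ and $\gamma<\gamma_0$, or $u\in S^-(\Omega)$ and
$\gamma>\gamma_0$. Then \eqref{cacc} holds for every cut-off function $\eta$ with
the constant $C=C_\gamma$ given by \eqref{const}.
\end{theorem}

\begin{proof}
Assume first that $u$ is tame. The norms
$$
I=\bigl\|\eta\,u^{\gamma/p-1}|\nabla u|\bigr\|_{L^p(\Omega)},\qquad
J=\bigl\|u^{\gamma/p}|\nabla\eta|\bigr\|_{L^p(\Omega)}
$$
are then finite. For $\omega(s)=s^{\gamma/p-1}$ we have
\begin{equation}\label{ell}
\omega(s)+(1-\lambda)s\,\omega'(s)=\ell(\gamma)\,\omega(s),\qquad
\ell(\gamma)=\lambda+(1-\lambda)\frac{\gamma}{p}.
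\end{equation}
Lemma \ref{euler} and Minkowski's inequality therefore give
\begin{equation}\label{IJ}
\bigl((\lambda/Q)^{1/p}-|\ell(\gamma)|\bigr)\,I\le|1-\lambda|\,J .
\end{equation}

Let $\gamma/\gamma_1\le1$, so that $\gamma$ lies between $\gamma_0$ and $\gamma_1$.
We choose
\begin{equation}\label{lam}
\lambda=\frac1{1+p(\alpha-1)}=\frac{Q}{\alpha^p}.
\end{equation}
This number lies in $(0,1)$ for $S^+$ and exceeds $1$ for $S^-$, as Lemma
\ref{euler} requires. Since $1-\lambda=p\lambda(\alpha-1)$, we have
$\ell(\gamma)=\lambda\bigl(1+(\alpha-1)\gamma\bigr)$, whence
\begin{equation}\label{values}
\ell(\gamma_0)=\frac1\alpha=\Bigl(\frac\lambda Q\Bigr)^{1/p},\qquad \ell(\gamma_1)=0 .
\end{equation}
As $\ell$ is affine, $0\le\ell(\gamma)<\ell(\gamma_0)$, and the coefficient of $I$
in \eqref{IJ} equals
$$
\ell(\gamma_0)-\ell(\gamma)=|1-\lambda|\,|\gamma-\gamma_0|/p .
$$
Thus $I\le C_\gamma J$.

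Now let $\gamma/\gamma_1>1$. Then $\gamma<0$ for $S^+$ and $\gamma>p$ for $S^-$, so
we may choose $\lambda=\gamma/(\gamma-p)$. For this value $\ell(\gamma)=0$ and
$|1-\lambda|=p/|\gamma-p|$, and \eqref{IJ} again becomes $I\le C_\gamma J$.

For a general $u$ we apply the result to $u_k$ and let $k\to\infty$. On the left
we use Fatou's lemma. On the right the convergence is monotone if
$u\in S^+(\Omega)$ and $\gamma\ge0$, and bounded in the remaining cases.
\end{proof}

The next theorem shows that neither the range of $\gamma$ nor the constant can be
improved.

\begin{theorem}\label{conv}
Let $n\ge1$ and $\gamma\in\R$, and let $S$ be one of the classes $S^\pm(\R^n_+)$.
If \eqref{cacc} holds with a finite constant $C$ for all $u\in S$ and all cut-off
functions, then $\gamma$ is admissible and $C\ge C_\gamma$.
\end{theorem}

\begin{proof}
Suppose that $u=\Phi(x_1)$ belongs to $S$, with $\Phi$ positive and locally
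Lipschitz. Taking $\eta=\zeta(x_1)\chi(\delta x_2,\dots,\delta x_n)$ in
\eqref{cacc}, with cut-off functions $\zeta$ and $\chi$, and letting $\delta\to0$,
we obtain
\begin{equation}\label{one}
\int\zeta^p\,\Phi^{\gamma-p}|\Phi'|^p\,dt\le C^p\int\Phi^\gamma|\zeta'|^p\,dt .
\end{equation}

We first exclude exponents on the wrong side of $\gamma_0$. Let $S=S^+$ and
$\gamma>\gamma_0$. By Lemma \ref{comp} and the truncation rule we may take
$\Phi(t)=\min\{t^\alpha,1\}$. Let $\zeta$ equal $1$ on $[\delta,1/\delta]$, vanish
outside $[\delta/2,2/\delta]$, and be linear in between. As $\delta\to0$, the
right-hand side of \eqref{one} is $O(\delta^{\alpha\gamma-p+1}+\delta^{p-1})$ and
tends to zero, whereas the left-hand side does not.

Let $S=S^-$ and $\gamma<\gamma_0$, and take $\Phi(t)=\max\{t_+^\alpha,1\}$. By the
truncation rule $\Phi(x_1)$ is a $Q$-quasisubminimizer in the whole of $\R^n$.
All its translates belong to $S$, so \eqref{one} holds for cut-off functions on
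$\R$. Let $\zeta$ equal $1$ for $|t|\le1/\delta$, vanish for $|t|\ge2/\delta$, and
be linear in between. The right-hand side is
$O(\delta^{p-1-\alpha\gamma}+\delta^{p-1})$, and we reach the same contradiction.

Next, suppose that for some $a>0$ and $R\ge1$ the inequality
\begin{equation}\label{hardy}
R\,a^p\int_0^\infty t^{a\gamma-p}\zeta^p\,dt\le C^p\int_0^\infty t^{a\gamma}|\zeta'|^p\,dt
\end{equation}
holds for all cut-off functions $\zeta$ on $(0,\infty)$. Inserting
$\zeta(t)=t^{(p-1-a\gamma)/p}\chi(\delta\log t)$, where $\chi$ is a cut-off function
on $\R$, and letting $\delta\to0$, we find that
\begin{equation}\label{lower}
p\,a\,R^{1/p}\le C\,|p-1-a\gamma| .
\end{equation}
For $\Phi(t)=t^\alpha$, inequality \eqref{one} is \eqref{hardy} with $a=\alpha$ and
$R=1$. Hence $C|\gamma-\gamma_0|\ge p$. This excludes $\gamma=\gamma_0$ and proves
the theorem when $\gamma/\gamma_1\le1$.

It remains to treat $\gamma/\gamma_1>1$, where we use rapidly oscillating
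perturbations of a different power. Put $a=1-1/\gamma$. This number lies strictly
between $1$ and $\alpha$, so that $1<K(a)<Q$. Fix $R$ with $1<R<Q/K(a)$. The function
$$
b\mapsto\max_{0\le\theta\le1}\frac{1-\theta+\theta b^p}{(1-\theta+\theta b)^p},\qquad b\ge1,
$$
is continuous, equals $1$ at $b=1$, and is unbounded, as the choice $\theta=1/b$
shows. Choose $b$ at which it equals $R$, and let $\theta$ be a maximizer. Let $f$ be
the $1$-periodic function equal to $b\,b_0$ on $[0,\theta)$ and to $b_0$ on
$[\theta,1)$, where $b_0=(1-\theta+\theta b)^{-1}$. Then $f$ has mean $1$ and $f^p$
has mean $R$. Moreover, by the choice of $b$,
\begin{equation}\label{mix}
\int f^p\,d\nu\le R\Bigl(\int f\,d\nu\Bigr)^p
\quad\text{for every probability measure $\nu$ on $\R$.}
\end{equation}
We set
$$
\Phi_N(t)=\int_0^t a\,\tau^{a-1}f(N\log\tau)\,d\tau
$$
and claim that $\Phi_N$ satisfies \eqref{rh} with $M=Q$ when $N$ is large.

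Fix $\rho>1$ with $\rho^{p|a-1|}R\le Q$. If $t/s\le\rho$, then $\tau^{a-1}$ varies on
$(s,t)$ by a factor of at most $\rho^{|a-1|}$, and \eqref{mix} gives the claim for
every $N$. To handle longer intervals, let $g$ be a bounded $1$-periodic function
with mean $\bar g$, and let $\beta>0$. The primitive of $g-\bar g$ is bounded, so
integration by parts in the variable $\log\tau$ gives
\begin{equation}\label{osc}
\Bigl|\int_s^t\tau^{\beta-1}\bigl(g(N\log\tau)-\bar g\bigr)\,d\tau\Bigr|
\le\frac{c_g\,t^\beta}{N},\qquad0<s<t .
\end{equation}
If $t/s\ge\rho$, then
$\int_s^t\tau^{\beta-1}d\tau\ge\beta^{-1}(1-\rho^{-\beta})\,t^\beta$. We use this and
\eqref{osc} with $g=f$, $\beta=a$, and with $g=f^p$, $\beta=1+p(a-1)$. Together
with the last assertion of Lemma \ref{comp}, they give
$$
\fint_s^t(\Phi_N')^p\,d\tau
\le\bigl(1+O(1/N)\bigr)\,R\,K(a)\Bigl(\fint_s^t\Phi_N'\,d\tau\Bigr)^p
$$
uniformly for $t/s\ge\rho$. Since $RK(a)<Q$, the claim follows.

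By Lemma \ref{comp}, $\Phi_N(x_1)$ belongs to $S$, and so $\Phi_N$ satisfies
\eqref{one}. By \eqref{osc}, on compact subsets of $(0,\infty)$ we have
$\Phi_N\to t^a$ uniformly and $(\Phi_N')^p\to R\,a^pt^{p(a-1)}$ in the weak$^*$
topology of $L^\infty$. In the limit we get \eqref{hardy}, and hence \eqref{lower}.
Here $a\gamma=\gamma-1$ and $a^p/K(a)=(\gamma-p)/\gamma$. Letting $R\to Q/K(a)$, we
conclude that
$$
C\ge\frac{p}{|\gamma-p|}\Bigl(Q\,\frac{\gamma-p}{\gamma}\Bigr)^{1/p}=C_\gamma .
$$
\end{proof}

Although \eqref{cacc} fails for $\gamma=\gamma_0$, the contribution of each layer
$\{T<u<2T\}$ to its left-hand side stays bounded. This leads to the following
endpoint estimates.

\begin{theorem}\label{end}
Let $B$ be a ball of radius $r$ such that $8B$ is interior. Put $m=\essinf_Bu$ if
$u\in S^+(\Omega)$, and $m=\esssup_{4B}u$ if $u\in S^-(\Omega)$. Then, for all $T>0$,
\begin{equation}\label{energy}
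r^p\int_{2B\cap\{u<T\}}|\nabla u|^p\,d\mu\le c\,m^{\gamma_0}T^{p-\gamma_0}\mu(B).
\end{equation}
If $u\in S^+(\Omega)$, then also
\begin{align}
\mu\bigl(B\cap\{u\ge T\}\bigr)&\le c\,(m/T)^{\kappa\gamma_0}\mu(B),\label{weak}\\
\mu\bigl(B\cap\{r|\nabla u|\ge T\}\bigr)&\le c\,(m/T)^{q}\mu(B),
\qquad q=\frac{p\kappa\gamma_0}{p+(\kappa-1)\gamma_0}.\label{weakgrad}
\end{align}
\end{theorem}

\begin{proof}
It is enough to prove \eqref{energy} and \eqref{weak} for the functions $u_k$, so
we assume for now that $u$ is tame. We begin with the bound
\begin{equation}\label{subcrit}
\fint_{4B}u^s\,d\mu\le c\,m^s,\qquad0<s<\kappa\gamma_0 ,
\end{equation}
which is trivial for $S^-$. For $S^+$, let $0<\gamma<\gamma_0$ and $4\le a<b\le8$.
Apply \eqref{sob} in $8B$ to $\eta u^{\gamma/p}$, where $\eta=1$ on $aB$, the support
of $\eta$ lies in $bB$, and $|\nabla\eta|\le2/((b-a)r)$. By Theorem \ref{main},
$$
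\Bigl(\fint_{aB}u^{\kappa\gamma}\,d\mu\Bigr)^{1/\kappa}
\le\frac{c}{(b-a)^p}\fint_{bB}u^\gamma\,d\mu .
$$
Choose $j\ge1$ with $s\kappa^{-j}\le s_0$. Use the last inequality for
$\gamma=s\kappa^{-1},\dots,s\kappa^{-j}$ on equally spaced balls between $4B$ and
$8B$, and then use H\"older's inequality and \eqref{wh} in $8B$. This proves
\eqref{subcrit}.

Now let $\eta=1$ on $2B$, with support in $4B$ and $|\nabla\eta|\le1/r$. We apply
Lemma \ref{euler} with $\lambda$ from \eqref{lam} and with the weight
$$
\omega(s)=s^{\gamma_0/p-1}\min\bigl\{1,(s/T)^{(\gamma_1-\gamma_0)/p}\bigr\}.
$$
Let $E=\{u>T\}$ for $S^+$ and $E=\{u<T\}$ for $S^-$. Then $\omega(u)$ is a constant
multiple of $u^{\gamma_1/p-1}$ on $E$ and equals $u^{\gamma_0/p-1}$ elsewhere. Put
$G=\eta\,\omega(u)|\nabla u|$. By \eqref{ell} and \eqref{values}, inequality
\eqref{basic} implies
$$
\int_\Omega G^p\,d\mu\le\int_\Omega
\bigl(G\,\mathbf 1_{\Omega\setminus E}+\alpha|1-\lambda|\,u^{\gamma_0/p}|\nabla\eta|\bigr)^p\,d\mu .
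$$
We use $(x+y)^p\le x^p+c\,(x^{p-1}y+y^p)$ and cancel the finite integral of $G^p$
over $\Omega\setminus E$, which occurs on both sides. This leaves
\begin{equation}\label{layer}
\int_EG^p\,d\mu\le c\int_\Omega
\bigl(\eta^{p-1}u^{\gamma_0-p+1}|\nabla u|^{p-1}|\nabla\eta|+u^{\gamma_0}|\nabla\eta|^p\bigr)\,d\mu .
\end{equation}
Choose an admissible $\gamma$ so close to $\gamma_0$ that both $\gamma$ and
$\gamma'=p\gamma_0-(p-1)\gamma$ lie in $(0,\kappa\gamma_0)$. By H\"older's
inequality and Theorem \ref{main}, the integral of the first term on the right of
\eqref{layer} is at most
$$
C_\gamma^{p-1}\Bigl(\int_\Omega u^\gamma|\nabla\eta|^p\,d\mu\Bigr)^{1-1/p}
\Bigl(\int_\Omega u^{\gamma'}|\nabla\eta|^p\,d\mu\Bigr)^{1/p}.
$$
So \eqref{subcrit} bounds the right-hand side of \eqref{layer} by
$c\,m^{\gamma_0}r^{-p}\mu(B)$. On $\{T/2<u<2T\}$ the function $\omega(u)^p$ is
comparable to $T^{\gamma_0-p}$. As $T$ is arbitrary, we obtain for both classes
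$$
r^p\int_{2B\cap\{T/2<u<T\}}|\nabla u|^p\,d\mu\le c\,m^{\gamma_0}T^{p-\gamma_0}\mu(B).
$$
Replace $T$ by $2^{-i}T$ and sum over $i\ge0$. Since $\gamma_0<p$, we arrive at
\eqref{energy}.

Let $u\in S^+(\Omega)$ and $f=\zeta\min\{u,T\}$, where $0\le\zeta\le1$, $\zeta=1$ on
$B$, the support of $\zeta$ lies in $2B$, and $|\nabla\zeta|\le2/r$. Since
$\min\{u,T\}^p\le T^{p-\gamma_0}u^{\gamma_0}$, estimates \eqref{energy} and
\eqref{subcrit} give
\begin{equation}\label{f}
r^p\int_{2B}|\nabla f|^p\,d\mu\le c\,m^{\gamma_0}T^{p-\gamma_0}\mu(B).
\end{equation}
As $f=T$ on $B\cap\{u\ge T\}$, inequality \eqref{sob} yields \eqref{weak}.

Finally, let $u\in S^+(\Omega)$ be arbitrary, normalized so that $m=1$. By
\eqref{weak} and \eqref{energy}, for every $t>0$,
$$
\mu\bigl(B\cap\{r|\nabla u|\ge T\}\bigr)
\le c\,\bigl(t^{-\kappa\gamma_0}+T^{-p}t^{p-\gamma_0}\bigr)\mu(B).
$$
The choice $t^{p+(\kappa-1)\gamma_0}=T^p$ gives \eqref{weakgrad}.
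\end{proof}

\textbf{Remark.} The proof of Theorem \ref{main} uses the doubling property and
the Poincar\'e inequality only through the local boundedness of quasisubminimizers.
For $S^+$, and for locally bounded elements of $S^-$, the theorem holds with the
same constants on every proper metric measure space.

\medskip

\textbf{Example.} Let $X=\R^n$ with Lebesgue measure, and let $h$ be the radial
function of Lemma \ref{comp}.

If $p<n$, we may take $\kappa=n/(n-p)$. By Theorem \ref{end}, every
$u\in S^+(\Omega)$ satisfies
$$
u\in L^{\frac{n\gamma_0}{n-p},\infty}_{\rm loc}(\Omega),\qquad
|\nabla u|\in L^{\frac{n\gamma_0}{n-p+\gamma_0},\infty}_{\rm loc}(\Omega).
$$
The function $h^\alpha=|x|^{-(n-p)/\gamma_0}$ belongs to $S^+(\R^n)$ by Lemma
\ref{comp} and the truncation rule. It shows that neither weak space can be
replaced by the Lebesgue space with the same exponent. In particular, \eqref{wh}
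holds with a given $s_0>0$ if and only if $s_0<n\gamma_0/(n-p)$.

If $p=n$, Trudinger's inequality
$$
\fint_{2B}\exp\Bigl(c^{-1}\bigl(|f|/\|\nabla f\|_{L^n}\bigr)^{n/(n-1)}\Bigr)dx\le c,
$$
applied to the function $f$ in \eqref{f}, gives for $u\in S^+(\Omega)$
$$
|B\cap\{u\ge T\}|\le c\,|B|\exp\bigl(-c^{-1}(T/m)^{1/\alpha}\bigr).
$$
The function $h^\alpha=(\log(1/|x|))^\alpha$ in the unit ball shows that the power
$1/\alpha$ is optimal.

If $p>n$, let $v$ be a $Q$-quasisubminimizer of arbitrary sign, and let $\alpha<1$
and $\gamma_0$ refer to $S^-$. The function $v$ is continuous, and
$u=(v-v(x))_+$ belongs to $S^-(\Omega)$. Let $B=B(x,r)$ be as in Theorem \ref{end},
let $y\in B$, and suppose that $T=u(y)>0$. Morrey's inequality for $\min\{u,T\}$
and \eqref{energy} give
$T^p\le c\,(|x-y|/r)^{p-n}m^{\gamma_0}T^{p-\gamma_0}$. Therefore
$$
v(y)-v(x)\le c\,\Bigl(\frac{|x-y|}{r}\Bigr)^{\alpha(p-n)/(p-1)}\operatorname*{osc}_{4B}v .
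$$
Interchanging $x$ and $y$, and changing the sign of $v$, we see that all
$Q$-quasisubminimizers and $Q$-quasisuperminimizers are locally H\"older continuous
with exponent $\alpha(p-n)/(p-1)$. This exponent is optimal. Indeed,
$h^\alpha=|x|^{\alpha(p-n)/(p-1)}$ is a $Q$-quasisubminimizer in $\R^n$, being the
limit in $W^{1,p}_{\rm loc}$ of $\max\{h^\alpha,k\}$ as $k\to0^+$.

For $p=2$ the roots of \eqref{alpha} are $Q\pm\sqrt{Q^2-Q}$. Thus \eqref{cacc}
holds for quasisuperminimizers exactly when $\gamma<1-\sqrt{1-1/Q}$, and for
quasisubminimizers exactly when $\gamma>1+\sqrt{1-1/Q}$. The sharp inequality
\eqref{log} becomes
$$
\int_\Omega\eta^2|\nabla\log u|^2\,dx
\le4\bigl(Q+\sqrt{Q^2-Q}\,\bigr)^2\int_\Omega|\nabla\eta|^2\,dx .
$$

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric
Spaces}, EMS Tracts in Mathematics 17, European Mathematical Society, 2011.

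\bibitem{BBp} A. Bj\"orn, J. Bj\"orn, Power-type quasiminimizers,
\emph{Ann. Acad. Sci. Fenn. Math.} 36 (2011), 301--319.

\bibitem{BBM} A. Bj\"orn, J. Bj\"orn, N. Marola, BMO, integrability, Harnack and
Caccioppoli inequalities for quasiminimizers, \emph{Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire} 27 (2010), 1489--1505.

\bibitem{BM} A. Bj\"orn, N. Marola, Moser iteration for (quasi)minimizers on metric
spaces, \emph{Manuscripta Math.} 121 (2006), 339--366.

\bibitem{JB} J. Bj\"orn, Sharp exponents and a Wiener type condition for boundary
regularity of quasiminimizers, \emph{Adv. Math.} 301 (2016), 804--819;
arXiv:1504.08197.

\bibitem{CM} A. Cialdea, V. Maz'ya, A quasi-commutativity property of the Poisson
and composition operators, arXiv preprint, 2009.

\bibitem{DT} E. DiBenedetto, N. S. Trudinger, Harnack inequalities for quasi-minima
of variational integrals, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1
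(1984), 295--308.

\bibitem{GG} M. Giaquinta, E. Giusti, Quasi-minima, \emph{Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire} 1 (1984), 79--107.

\bibitem{KM} J. Kinnunen, O. Martio, Potential theory of quasiminimizers,
\emph{Ann. Acad. Sci. Fenn. Math.} 28 (2003), 459--490.

\bibitem{KS} J. Kinnunen, N. Shanmugalingam, Regularity of quasi-minimizers on
metric spaces, \emph{Manuscripta Math.} 105 (2001), 401--423.

\bibitem{M} O. Martio, Capacity and potential estimates for quasiminimizers,
\emph{Complex Anal. Oper. Theory} 5 (2011), 683--699.

\bibitem{MS} O. Martio, C. Sbordone, Quasiminimizers in one dimension: integrability
of the derivative, inverse function and obstacle problems, \emph{Ann. Mat. Pura
Appl.} 186 (2007), 579--590.

\bibitem{T} P. Tolksdorf, Remarks on quasi(sub)minima, \emph{Nonlinear Anal.} 10
(1986), 115--120.

\end{thebibliography}

\end{document}
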